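\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\PR}{{\bf Prob}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\epsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Large deviations of critical points]
{Large deviations of empirical measures of critical points of random
polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

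\begin{document}

\begin{abstract}
We prove a large deviations principle, in every dimension $m$, for the
empirical measure of the solutions of a full Gaussian system: the critical
points of a random polynomial of degree $N$ on $\C^m$, or on the complement of
a smooth hyperplane section of any projective manifold. The Gaussian measure
may come from any continuous Hermitian metric and any Bernstein-Markov measure
with regular support. The speed is of order $N^{m+1}$. The rate function is
the lower semicontinuous envelope of the $m$-dimensional form of the
Zeitouni-Zelditch functional, and it vanishes only at the weighted equilibrium
measure. For $m\ge2$ the envelope can be strictly smaller than the functional.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This article proves a large deviations principle (LDP) for the empirical
measure
\begin{equation}\label{MUF}
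\mu_f:=\frac1{\#Z_f}\sum_{\zeta\in Z_f}\delta_\zeta,\qquad
Z_f:=\{\zeta:\ df(\zeta)=0\},
\end{equation}
of the critical points of a Gaussian random polynomial $f$ of degree $N$ in $m$
complex variables. The set $Z_f$ is the joint zero set of a full system of $m$
Gaussian equations in $m$ unknowns.

In one variable, Zeitouni and Zelditch \cite{ZZ} proved an LDP of speed $N^2$
for the zeros of $f$. They read the rate function off the joint density of the
zeros, as had been done for eigenvalues in \cite{BG,BZ}. They noted that their
functional makes sense in all dimensions, and asked whether the LDP extends, in
particular to the joint zero set of a full system. The obstacle they named is
that the zero sets no longer fill out a manageable configuration space.

The one-dimensional theory has since been carried to higher genus \cite{Z2}, to
other ensembles \cite{FZ,BuZ} and to hole events \cite{GN,DGW}. In several
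variables, Shiffman, Zelditch and Zrebiec \cite{SZZr} proved upper bounds of
order $e^{-cN^{m+1}}$ for the zero hypersurface of one section and raised the
same problem for point processes. For simultaneous zeros there are laws of
large numbers \cite{BS,Sh}, deviation bounds \cite{DS} and a central limit
theorem \cite{Guo}. The typical behavior of critical points, for various
connections and pencils, is studied in \cite{DSZ,GW,Ha}. Berman \cite{Ber}
proved an LDP of speed $N^{m+1}$ for determinantal processes, which do have an
explicit joint density.

We now fix notation. Let $X\subset\CP^n$ be a connected compact complex
submanifold of dimension $m\ge1$ that meets the hyperplane at infinity
transversally in a divisor $D$, and let $Y=X\setminus D\subset\C^n$. The basic
case is $X=\CP^m$, $Y=\C^m$. Let $\pcal_N$ be the space of restrictions to $Y$
of polynomials of degree at most $N$. For large $N$ it is $H^0(X,\ocal(N))$,
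and
$$d=d_N:=\dim\pcal_N\sim\frac{\deg X}{m!}N^m .$$
In (\ref{MUF}), $df$ is the differential of $f$ on $Y$. Put
$\phi_0=\log(1+|z|^2)$ and $\omega=dd^c\phi_0$, where
$dd^c=\frac i{2\pi}\partial\bar\partial$. We write $\PSH$ for the
$\omega$-plurisubharmonic functions on $X$.

As in \cite{ZZ}, the ensemble is determined by a pair $(h,\nu)$. Here
$h=e^{-\phi_0-\phi}$, with $\phi\in C(X)$, is a Hermitian metric on $\ocal(1)$,
and $\nu$ is a probability measure on $X$ with support $K$. The pair defines the
Hermitian form
$$G_N(f)=\int_X\|f\|^2_{h^N}\,d\nu,\qquad
\|f\|_{h^N}^2=|f|^2e^{-N(\phi_0+\phi)} .$$
We make two assumptions. The first is the Bernstein-Markov condition: for every
$\ep>0$ there is $C_\ep$ with
\begin{equation}\label{BM}
\sup_K\|f\|_{h^N}^2\le C_\ep e^{\ep N}G_N(f),\qquad f\in\pcal_N,\ N\ge1 .
\end{equation}
The second is regularity:
\begin{equation}\label{REG}
V:=\sup\{u\in\PSH:\ u\le\phi\text{ on }K\}\quad
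\text{is finite and continuous on }X.
\end{equation}
The random polynomial is $f=\sum a_ie_i$, where $(e_i)$ is a $G_N$-orthonormal
basis and the $a_i$ are independent standard complex Gaussians. For large $N$
the set $Z_f$ is almost surely finite (Lemma \ref{GRAD}). We denote by $\PR_N$
the law of $\mu_f$ on the compact space $\mcal(X)$ of probability measures on
$X$ with the weak topology.

Let $E$ be the Monge-Amp\`ere energy, $\ecal^1=\{u\in\PSH:E(u)>-\infty\}$, and
$\MA(u)=(\omega+dd^cu)^m/\deg X$ (see \S\ref{BACK}). The weighted equilibrium
measure is $\MA(V)$. Define
\begin{equation}\label{JDEF}
J(\mu)=\sup_K(u-\phi)-E(u)+E(V)\qquad\text{if }\mu=\MA(u),\ u\in\ecal^1,
\end{equation}
and $J(\mu)=+\infty$ if $\mu$ is not of this form. By (\ref{REG}),
$\sup_K(u-\phi)=\sup_X(u-V)$. For $X=\CP^1$, $J$ is the rate function
$\tilde I^{h,K}$ of \cite{ZZ}. Its lower semicontinuous envelope is
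\begin{equation}\label{IDEF}
I(\mu)=\lim_{\delta\downarrow0}\ \inf\{J(\mu'):\ \dist(\mu',\mu)<\delta\},
\end{equation}
where $\dist$ is the bounded Lipschitz metric on $\mcal(X)$.

\subsection{Statement of results}

\begin{theo}\label{MAIN}
Assume (\ref{BM}) and (\ref{REG}). Then $\{\PR_N\}$ satisfies an LDP with speed
$Nd_N$ and rate function $I$: for closed $F$ and open $O$ in $\mcal(X)$,
$$\limsup_{N\to\infty}\frac{\log\PR_N(F)}{Nd_N}\le-\inf_FI,\qquad
\liminf_{N\to\infty}\frac{\log\PR_N(O)}{Nd_N}\ge-\inf_OI .$$
The function $I$ vanishes only at $\MA(V)$.
\end{theo}

By Varadhan's lemma, the theorem evaluates exponential moments in terms of
potentials alone. For every continuous $\Phi:\mcal(X)\to\R$,
$$\lim_{N\to\infty}\frac1{Nd_N}\log\E\,e^{Nd_N\Phi(\mu_f)}
=\sup_{u\in\ecal^1,\ u\le V}\big\{\Phi(\MA(u))+E(u)-E(V)\big\}.$$

The next result shows that the envelope cannot be omitted. It involves the
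pluricomplex energy of a measure relative to $V$,
\begin{equation}\label{ESTAR}
E^*(\mu)=\sup_{\psi\in\PSH\cap C(X)}
\Big\{E(\psi)-E(V)-\int(\psi-V)\,d\mu\Big\}.
\end{equation}

\begin{prop}\label{RATE}
\begin{enumerate}
\item[(i)] $\frac1mE^*\le I\le J$. The function $I$ is finite exactly on
$\MA(\ecal^1)$, and vanishes only at $\MA(V)$.
\item[(ii)] If $m=1$, then $I=J$.
\item[(iii)] If $X=\CP^m$, $m\ge2$ and $V=0$, there is a measure $\mu$ with
$$I(\mu)+\frac{\log2}{m+1}\le J(\mu)<\infty .$$
\end{enumerate}
\end{prop}

\subsection{Examples}

For the Kac-Hammersley ensemble, $f=\sum_{|\beta|\le N}a_\beta z^\beta$ on
$\C^m$ with independent standard coefficients. Here $\nu$ is Haar measure on
the unit torus, $\phi=-\phi_0$ on the torus, and
$V=\log^+|z|_\infty^2-\phi_0$. For the $SU(m+1)$ ensemble, $\phi=0$,
$\nu=\omega^m$ and $V=0$. More generally, let $L\to X$ be a very ample line
bundle with a metric of positive curvature, let $\nu$ be a volume form, and let
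$\sigma\in H^0(X,L)$ have a smooth divisor. Then Theorem \ref{MAIN} applies to
the critical points of $s/\sigma^N$ for a Gaussian section $s\in H^0(X,L^N)$.

\subsection{An application: hole probabilities}

If $U\subset X$ is open, the set $\{\mu:\mu(U)=0\}$ is compact. So if $\MA(V)$
charges $U$, the probability that $f$ has no critical point in $U$ is at most
$e^{-cN^{m+1}}$ for some $c>0$ and all large $N$. For the Kac-Hammersley
ensemble we can compute an exponent exactly. When $m=1$, the same value $\log r$
appears in \cite{ZZ} as an upper bound for the zeros.

\begin{cor}\label{KAC}
For the Kac-Hammersley ensemble on $\C^m$ and $0<r<1$,
$$\lim_{N\to\infty}\frac1{N^{m+1}}\log\PR\big(Z_f\subset\{|z|_\infty\le r\}\big)
=\frac{2\log r}{(m+1)!}.$$
\end{cor}

\begin{proof}
Let $\psi=\max(\log|z|_\infty^2,\log r^2)-\phi_0$. Then $\psi=V$ outside the
open unit polydisc, and $\omega+dd^cV=0$ inside it. Also $\psi-V=\log r^2$ on
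$\{|z|_\infty\le r\}$, which carries $\MA(\psi)$. By (\ref{COCYCLE}) below,
$E(\psi)-E(V)=\frac1{m+1}\log r^2$. Hence every $\mu$ carried by
$\{|z|_\infty\le r\}$ has $E^*(\mu)\ge\frac m{m+1}\log r^{-2}$, and so
$I(\mu)\ge\frac1{m+1}\log r^{-2}$. These measures form a closed set, and Theorem
\ref{MAIN} gives the upper bound.

Conversely, suppose that the coefficients of $z_1^N,\dots,z_m^N$ have modulus at
least $1$, and that all others satisfy $|a_\beta|\le r^{N-|\beta|}/(2d)$. If
$|z|_\infty=|z_i|\ge r$, then $|\partial_if(z)|\ge\frac N2|z_i|^{N-1}>0$. Since
$\sum_\beta(N-|\beta|)=Nd/(m+1)$, this event has probability
$r^{2Nd/(m+1)}e^{-O(d\log N)}$.
\end{proof}

\subsection{Discussion of the proof}

The Vandermonde factor in the density of \cite{ZZ} is the Jacobian of the map
from zeros to coefficients. For $m\ge2$ there are about $m!\,d$ critical points
but only $d$ coefficients, so the critical points have no joint density. We use
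a different Jacobian and only an inequality.

If $f$ is perturbed in the direction $t$, its Legendre transform at the point
$\nabla f(x)$ changes, to first order, by $t(x)$. Together with B\'ezout's
theorem, this bounds the expected determinant of certain random Hermitian forms
$G_N+Q_f$ on $\pcal_N$ by $e^{o(Nd)}\det G_N$ (\S\ref{DET}). The unit ball of
$G_N+Q_f$ defines a potential whose energy is controlled by that determinant
(Lemma \ref{CHOW}).

It remains to choose $Q_f$ so that polynomials in this unit ball are too small
to move the critical points. The components of $\{|\nabla f|<\ep\}$ that contain
few critical points shrink to points as $\ep$ decreases. The other components
are few in number, and $f$ is almost constant on each. Their values can
therefore be recorded in a list of negligible entropy, and the list determines
$Q_f$ (\S\ref{CELLS}). The idea of covering near-critical values by few discs
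goes back to Yomdin \cite{Y}. The outcome is a potential $u$, depending on $f$,
with $\MA(u)$ close to $\mu_f$. It may have thin wells that disappear in the
limit, which explains the envelope in (\ref{IDEF}). The lower bound follows from
the upper bound by a change of metric.

\subsection{Generalizations}

Theorem \ref{MAIN} treats the gradient system. We do not obtain a full LDP for
the joint zeros of $m$ \emph{independent} polynomials. For these, the argument
of \S\ref{LOWER}, applied to each factor and combined with the law of large
numbers in \cite{Sh}, gives the lower bound with rate $mI$. By Proposition
\ref{RATE}(iii), the natural guess $mJ$ thus fails for them too. The matching
upper bound is left open. Our proof of it uses that all $m$ equations come from
one function.

\section{Background}\label{BACK}

\subsection{Monge-Amp\`ere energy}

Write $\omega_u=\omega+dd^cu$. For bounded $u\in\PSH$,
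$$E(u)=\frac1{(m+1)\deg X}\sum_{j=0}^m\int_Xu\,\omega_u^j\wedge\omega^{m-j},$$
and $E$ is extended to $\PSH$ by decreasing limits. We use the following facts
from \cite{GZ,BBGZ,BB,BK}.

\begin{enumerate}
\item[(E1)] $E$ is increasing, concave, and upper semicontinuous in $L^1$. For
$u,u'\in\ecal^1$,
\begin{equation}\label{COCYCLE}
E(u)-E(u')=\frac{b_0+\dots+b_m}{m+1},\qquad
b_j=\frac1{\deg X}\int(u-u')\,\omega_u^j\wedge\omega_{u'}^{m-j},
\end{equation}
and $b_0\ge\dots\ge b_m$. In particular,
\begin{equation}\label{CONC}
E(u')\le E(u)+\int(u'-u)\MA(u).
\end{equation}
\item[(E2)] Every $u\in\ecal^1$ is the decreasing limit of smooth $u_k$ with
$\omega_{u_k}>0$, and then $E(u_k)\to E(u)$ and $\MA(u_k)\to\MA(u)$. The measure
$\MA(u)$ determines $u$ up to a constant. A probability measure lies in
$\MA(\ecal^1)$ if and only if $E^*(\mu)<\infty$.
\item[(E3)] For $\chi\in C(X)$, the largest element $V_t$ of $\PSH$ below
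$V+t\chi$ is continuous, and $\frac d{dt}E(V_t)|_{t=0}=\int\chi\,\MA(V)$.
\item[(E4)] If $(z,\tau)\mapsto u_{\operatorname{Re}\tau}(z)$ is smooth and
$\omega$-plurisubharmonic on $X\times\C$, then $E(u_\tau)$ is convex in
$\tau\in\R$, with derivative $\int\dot u_\tau\MA(u_\tau)$.
\end{enumerate}

\begin{lem}\label{TIGHT}
Given $C_0,\delta>0$, there is $B>0$ such that every bounded $u\in\PSH$ with
$u\le C_0$ and $E(u)\ge-C_0$ satisfies
$$\MA(u)\big(\{u<-B\}\cup\{\phi_0>B\}\big)\le\delta .$$
\end{lem}

\begin{proof}
Subtracting $C_0$, we may assume that $u\le0$ and $E(u)\ge-2C_0$. Then
$\int|u|\MA(u)\le2(m+1)C_0$, which deals with the first set. For the second, let
$B\ge1$, $\ep=B^{-1/2}$ and $\psi=\ep\max(-\phi_0,-B)\in\PSH$. The measure
$\MA(\psi)$ dominates $(1-\ep)^m\MA(0)$, and the remainder has mass at most
$m\ep$. Hence
$$E(\psi)\ge\int\psi\,\MA(\psi)\ge-\int\phi_0\,\MA(0)-m .$$
By (\ref{CONC}), $\int|\psi|\MA(u)\le\int|u|\MA(u)-E(\psi)$, which is bounded
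independently of $B$ and $u$. Finally, $|\psi|=\sqrt B$ on $\{\phi_0>B\}$.
\end{proof}

\subsection{Hermitian forms and their potentials}

Let $\|f\|_V^2=\sup_Y|f|^2e^{-N(\phi_0+V)}$. By the definition of $V$ this equals
$\sup_K\|f\|_{h^N}^2$, so (\ref{BM}) gives
\begin{equation}\label{NORMS}
G_N(f)\le\|f\|_V^2\le e^{o(N)}G_N(f)
\end{equation}
uniformly in $f$. Any $\psi\in\PSH\cap C(X)$ arises as the function $V$ of an
admissible pair, namely $(e^{-\phi_0-\psi},\MA(0))$. For two admissible pairs
with forms $G_N,G_N'$ and extremal functions $V,V'$, the theorem of Berman and
Boucksom \cite[Theorem A]{BB} states that
\begin{equation}\label{BBTHM}
\lim_{N\to\infty}\frac1{Nd}\log\frac{\det G_N}{\det G'_N}=E(V')-E(V).
\end{equation}

A positive definite form $H$ on $\pcal_N$, with orthonormal basis $(t_i)$,
defines a smooth function
$$u_H=\frac1N\log\sum_i|t_i|^2-\phi_0\in\PSH$$
that does not depend on the basis. The next lemma rests on the convexity
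argument familiar from the theory of balanced metrics \cite{Don}.

\begin{lem}\label{CHOW}
Fix $\alpha>0$. If $H\ge G_N$ and $\det H\le e^{\alpha Nd}\det G_N$, then
$$u_H\le V+o(1),\qquad E(u_H)\ge E(V)-\alpha-o(1),$$
uniformly in $H$ as $N\to\infty$.
\end{lem}

\begin{proof}
The first bound follows from (\ref{NORMS}), since $G_N(t_i)\le1$. Let $H_0$ be
the form of the pair $(e^{-\phi_0},\MA(0))$. Choose an $H_0$-orthonormal basis
$(p_i)$ and real $\lambda_i$ such that $(e^{\lambda_i/2}p_i)$ is
$H$-orthonormal. By (\ref{BBTHM}),
$$\frac1{Nd}\sum\lambda_i=\frac1{Nd}\log\frac{\det H_0}{\det H}
\ge E(V)-\alpha-o(1).$$
By (\ref{NORMS}) we have $H_0\le e^{CN}H$, so $\lambda_i\le CN$. It follows that
$\sum|\lambda_i|=O(Nd)$.

Put $u_\tau=\frac1N\log\sum e^{\tau\lambda_i}|p_i|^2-\phi_0$, so that $u_1=u_H$.
By the Bergman kernel expansion \cite{Z1}, the function
$d^{-1}\sum|p_i|^2e^{-N\phi_0}$ tends to $1$ in $C^2(X)$. Hence $u_0\to0$ in
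$C^2(X)$, and
$$\int\frac{|p_i|^2}{\sum_j|p_j|^2}\,\MA(u_0)=\frac{1+o(1)}d$$
uniformly in $i$. Now (E4) gives
$$E(u_1)\ge E(u_0)+\int\dot u_0\,\MA(u_0)=\frac1{Nd}\sum\lambda_i+o(1).
\qedhere$$
\end{proof}

\subsection{The gradient}

Since $Y$ is affine, its tangent bundle is spanned by finitely many algebraic
vector fields $\xi_1,\dots,\xi_k$. Put $\Xi f=(\xi_1f,\dots,\xi_kf)$. On
$Y=\C^m$ one may take the ordinary gradient. The following facts are verified in
the Appendix.

\begin{lem}\label{GRAD}
There is an integer $c\ge0$ such that for large $N$:
\begin{enumerate}
\item[(a)] Almost surely $Z_f$ consists of $N^m\deg X+O(N^{m-1})$ points, all
nondegenerate.
\item[(b)] On $Y$, $|\Xi f|^2\le e^{(N+c)\phi_0+NV+o(N)}G_N(f)$, uniformly in
$f\in\pcal_N$.
\item[(c)] Almost surely the measure
$$\Theta_f:=\frac{(dd^c\log|\Xi f|^2)^m}{(N+c)^m\deg X}$$
on $Y$ has mass at most $1$ and differs from $\mu_f$ by $O(1/N)$ in total
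variation.
\end{enumerate}
\end{lem}

\section{A determinant estimate for the Legendre transform}\label{DET}

By a \emph{chart} we mean an open subset of $Y$ with two properties. First,
there are affine linear functions $x=(x_1,\dots,x_m)$ on $\C^n$ that map it
biholomorphically onto a neighborhood of $P=\{|x|_\infty\le4\}$. Second, near it
$Y$ is cut out by polynomials $F=(F_1,\dots,F_{n-m})$ with
$\Delta:=\det\partial(x,F)/\partial z\ne0$. Every point of $Y$ is the center of a
chart. In a chart, $\nabla$ and $\nabla^2$ are the holomorphic gradient and
Hessian in $x$, and $x\cdot y=\sum x_iy_i$.

Fix finitely many charts $P_\gamma$, $\gamma\in\Gamma$, and an integer $M\ge1$. In
each chart put
\begin{equation}\label{TILDE}
g=\frac2{MN+1}\sum_{i=1}^m\Big(\frac{x_i}2\Big)^{MN+1},\qquad
\tilde f=f+g,\qquad f^*=\tilde f-x\cdot\nabla\tilde f .
\end{equation}
The term $g$ is negligible near the center of the chart and dominant near its
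boundary. Its role is to make $\nabla\tilde f$ proper. For a bounded integrable
function $\kappa\ge0$ on $\C\times\C^m$, define a Hermitian form on $\pcal_N$ by
$$Q_{f,\kappa}(t)=\sum_{\gamma}\int_{P_\gamma}|t|^2\,
\kappa(f^*,\nabla\tilde f)\,|\det\nabla^2\tilde f|^2\,dx ,$$
where $dx$ is Lebesgue measure.

\begin{prop}\label{DETEST}
There is a constant $C$, depending only on the charts and on $M$, such that
$$\E\,\frac{\det(G_N+Q_{f,\kappa})}{\det G_N}
\le\big(1+(CN)^{n+1}\|\kappa\|_{L^1}\big)^{d}.$$
\end{prop}

\begin{proof}
Let $Q$ be the matrix of $Q_{f,\kappa}$ in the basis $(e_i)$. The quotient of
determinants is $\det(1+Q)=\sum_A\det Q_A$, the sum of the principal minors over
$A\subset\{1,\dots,d\}$. Let $|A|=q\ge1$. By the continuous Cauchy-Binet formula,
\begin{multline*}
\det Q_A=\frac1{q!}\sum_{\gamma_1,\dots,\gamma_q}
\int_{P_{\gamma_1}\times\dots\times P_{\gamma_q}}
\big|\det(e_i(x^l))_{i\in A,\,l\le q}\big|^2\\
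\times\prod_{l=1}^q\kappa\big(f^*(x^l),\nabla\tilde f(x^l)\big)\,
|\det\nabla^2\tilde f(x^l)|^2\,dx^l .
\end{multline*}
Fix $\gamma_1,\dots,\gamma_q$ and the coefficients $a_i$, $i\notin A$. Consider
the holomorphic map, between spaces of dimension $(m+1)q$,
$$\Psi:\big((a_i)_{i\in A},x^1,\dots,x^q\big)\longmapsto(b^l,y^l)_{l\le q},
\qquad b^l=f^*(x^l),\quad y^l=\nabla\tilde f(x^l).$$
Differentiating, we find
$$db^l+x^l\cdot dy^l=\sum_{i\in A}e_i(x^l)\,da_i,\qquad
dy^l\equiv\nabla^2\tilde f(x^l)\,dx^l\pmod{da}.$$
So the complex Jacobian of $\Psi$ is
$\pm\det(e_i(x^l))\prod_l\det\nabla^2\tilde f(x^l)$. The integrand above is thus
the real Jacobian of $\Psi$ times $\prod_l\kappa(b^l,y^l)$.

Next we count preimages. In a chart,
$\partial\tilde f/\partial x_j=\Delta_j/\Delta$, where $\Delta_j$ is the
determinant $\Delta$ with $x_j$ replaced by $\tilde f$. A preimage of
$(b^l,y^l)_l$ at which the Jacobian is nonzero is therefore an isolated solution
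$((a_i),z^1,\dots,z^q)\in\C^{(n+1)q}$ of the $(n+1)q$ polynomial equations
$$F(z^l)=0,\qquad\Delta_j(z^l)=y^l_j\,\Delta(z^l),\qquad
\tilde f(z^l)-x(z^l)\cdot y^l=b^l .$$
Their degrees are at most $C'N$. By B\'ezout's theorem there are at most
$(C'N)^{(n+1)q}$ such solutions.

The density of $(a_i)_{i\in A}$ is at most $1$. The change of variables formula
now gives
$$\E\det Q_A\le\big(|\Gamma|\,(C'N)^{n+1}\|\kappa\|_{L^1}\big)^q .$$
Summing over $A$ completes the proof.
\end{proof}

\section{Sublevel sets of the gradient}\label{CELLS}

This section is deterministic. It provides a small family of weights $\kappa$,
one of which suits any given $f$.

\begin{prop}\label{LOCAL}
Fix a compact set $Y_0\subset Y$, and numbers $0<\eta\le1$ and $B>0$. There are
charts $P_\gamma$, an integer $M$, and families $\kcal_N$ of weights with
$$\log\#\kcal_N=o(Nd),\qquad\max_{\kappa\in\kcal_N}\|\kappa\|_{L^1}\le N^{O(1)},$$
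that have the following property for large $N$. For every $f\in\pcal_N$ with
$G_N(f)\le2d$ there is $\kappa\in\kcal_N$ such that, if $(t_i)$ is an orthonormal
basis for $G_N+Q_{f,\kappa}$ and
\begin{equation}\label{TDEF}
T^2=e^{-8\eta N}e^{c\phi_0}\sum_i|t_i|^2,
\end{equation}
then every component of $\{|\Xi f|<2T\}$ that meets
$$\{z\in Y_0:\ |\Xi f(z)|\le T(z),\ \ T(z)\ge e^{-BN}\}$$
is relatively compact in $Y$ and has diameter $o(1)$, uniformly in $f$.
\end{prop}

\subsection{Cells}

Choose finitely many charts whose subsets $\{|x|_\infty<1\}$ cover $Y_0$. By
(\ref{NORMS}) and Cauchy's estimates there is $C_1\ge0$ such that
$|f|+|\nabla f|\le e^{C_1N}$ on every $P_\gamma$ whenever $G_N(f)\le2d$ and $N$ is
large. Put
$$\ep_j=e^{(C_1+2-j\eta)N},\qquad j=0,1,2,\dots,$$
and fix $j_0$, independent of $N$, with $\ep_{j_0}<e^{-BN}$. Since
$\partial g/\partial x_i=(x_i/2)^{MN}$, we can fix $M$ so that, for large $N$,
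\begin{equation}\label{GSIZE}
|\nabla g|\le\ep_{j_0}\ \text{ on }\{|x|_\infty\le\tfrac32\},\qquad
|\nabla g|\ge2\ep_0\ \text{ on }\{3\le|x|_\infty\le4\}.
\end{equation}

A \emph{cell of level $j$} is a connected component of
$\{x\in P_\gamma:|\nabla\tilde f|<\ep_j\}$. By (\ref{GSIZE}), cells lie in
$\{|x|_\infty<3\}$. So $\nabla\tilde f$ maps a cell $\Omega$ of level $j$ properly
to the ball $\{|y|<\ep_j\}$, and is a finite branched covering. We call its
degree the degree of $\Omega$. By Rouch\'e's theorem, the degrees of the cells of
one level in one chart add up to the number of zeros of $\nabla g$, which is
$(MN)^m$. A cell is \emph{heavy} if its degree exceeds $\sqrt N$, and
\emph{light} otherwise.

\begin{lem}\label{CELL}
Let $\Omega$ be a cell of level $j$.
\begin{enumerate}
\item[(a)] The set $f^*(\Omega)$ has diameter at most $\Lambda\ep_j$, where
$\Lambda=6\sqrt m\,(MN)^m$.
\item[(b)] If $\Omega$ is light, every cell of level $j+1$ inside it has
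diameter at most $24\sqrt{mN}\,e^{-\eta\sqrt N}$.
\item[(c)] If $t$ is holomorphic on $\Omega$, $x\in\Omega$ and
$|\nabla\tilde f(x)|\le\ep_j/2$, then
$$|t(x)|^2\le C_m\,\ep_j^{-2m}\int_\Omega|t|^2|\det\nabla^2\tilde f|^2\,dx .$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $y=\nabla\tilde f$. Sums and products over a fiber of $y|_\Omega$ are taken
with multiplicity.

(a) We have $df^*=-x\cdot dy$. For a dense set of $x\in\Omega$, the segment
$(0,y(x)]$ avoids the branch locus and so lifts to a path in $\Omega$ through $x$.
The lift accumulates at a zero $\zeta\in\Omega$ of $y$, and
$|f^*(x)-f^*(\zeta)|\le3\sqrt m\,\ep_j$. By continuity, $f^*(\Omega)$ is covered by
at most $(MN)^m$ closed discs of radius $3\sqrt m\,\ep_j$. It is connected, so the
bound follows.

(b) Let $p\le\sqrt N$ be the degree of $\Omega$, and fix a coordinate $x_i$. The
polynomial
$$R(y,\lambda)=\prod_{x\in\Omega,\ y(x)=y}(\lambda-x_i)$$
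is monic in $\lambda$ and holomorphic in $|y|<\ep_j$. It is bounded by $6^p$ for
$|\lambda|\le3$. Let $x\in\Omega$ with $|y(x)|<\ep_{j+1}$. Since $R(y(x),x_i)=0$,
the Schwarz lemma gives $|R(0,x_i)|\le2\cdot6^pe^{-\eta N}$. So $x_i$ lies within
$12e^{-\eta N/p}$ of one of the $p$ roots of $R(0,\cdot)$. The image of a
connected set of such points under $x_i$ has diameter at most
$24p\,e^{-\eta N/p}\le24\sqrt N e^{-\eta\sqrt N}$.

(c) The function $y\mapsto\sum_{x'\in\Omega,\,y(x')=y}|t(x')|^2$ is continuous on
$\{|y|<\ep_j\}$ and plurisubharmonic off the branch locus, hence
plurisubharmonic. Its integral is the integral in the statement. Apply the mean
value inequality on the ball of radius $\ep_j/2$ about $y(x)$.
\end{proof}

\subsection{The weights}

There is a constant $C_2$ with $|f^*|+\ep_0\le e^{C_2N}$ on every $P_\gamma$. A
\emph{list} is a set of at most
$$|\Gamma|\,(j_0+1)(MN)^m/\sqrt N$$
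pairs $(j,b_0)$, where $0\le j\le j_0$, $b_0\in\ep_j(\Z+i\Z)$ and
$|b_0|\le e^{C_2N}$. There are $e^{O(N)}$ possible pairs, hence
$\exp O(N^{m+1/2})=e^{o(Nd)}$ lists. To a list we attach the weight
$$\kappa(b,y)=\sum_{(j,b_0)}\ep_j^{-2m-2}\,
{\bf 1}\{|b-b_0|\le2\Lambda\ep_j,\ |y|<\ep_j\}.$$
Each term has integral $O(\Lambda^2)$, so $\|\kappa\|_{L^1}\le N^{O(1)}$. Let
$\kcal_N$ be the set of these weights.

\subsection{Proof of Proposition \ref{LOCAL}}

Given $f$, choose for each heavy cell $\Omega$ of level $j\le j_0$, in each chart,
a pair $(j,b_0)$ with $b_0$ within $\ep_j$ of $f^*(\Omega)$. There are at most
$(MN)^m/\sqrt N$ heavy cells of each level in each chart, so these pairs form a
list. Let $\kappa$ be its weight.

By Lemma \ref{CELL}(a), $\kappa(f^*,\nabla\tilde f)\ge\ep_j^{-2m-2}$ on every heavy
cell $\Omega$ of level $j\le j_0$. Since $Q_{f,\kappa}(t_i)\le1$, Lemma
\ref{CELL}(c) gives $|t_i|^2\le C_m\ep_j^2$ on
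$\Omega\cap\{|\nabla\tilde f|\le\ep_j/2\}$. There
$T\le C\sqrt d\,\ep_{j+4}$, so for large $N$
\begin{equation}\label{TBOUND}
T\le\ep_{j+3}\quad\text{on }\Omega\cap\{|\nabla\tilde f|\le\ep_j/2\}.
\end{equation}

Now let $z\in Y_0$ satisfy $|\Xi f(z)|\le T(z)$ and $T(z)\ge e^{-BN}$. Work in a
chart in which $z\in\{|x|_\infty<1\}$. On $P_\gamma$ the ratio of $|\Xi f|$ and
$|\nabla f|$ lies between two positive constants. Let $j\le j_0$ be the largest
index such that
\begin{equation}\label{JMAX}
z\text{ lies in a heavy cell $\Omega$ of level $j$,}\quad\text{and}\quad
|\nabla\tilde f(z)|<\ep_{j+1}.
\end{equation}
Such an index exists. Indeed, $|\nabla\tilde f|<\ep_1$ on the whole polydisc
$\{|x|_\infty<1\}$, so this polydisc lies in a cell of level $1$. By Lemma
\ref{CELL}(b), the cell of level $0$ containing it is heavy.

By (\ref{TBOUND}) we have $\ep_{j_0}<T(z)\le\ep_{j+3}$, so $j+3<j_0$. Using
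(\ref{GSIZE}),
$$|\nabla\tilde f(z)|\le C\,T(z)+\ep_{j_0}<\ep_{j+2}.$$
Thus $z$ lies in cells of levels $j+1$ and $j+2$. By the maximality of $j$ in
(\ref{JMAX}), the first of them is light. By Lemma \ref{CELL}(b), the second,
$\Omega'$, has diameter $o(1)$. In particular
$\overline{\Omega'}\subset\{|x|_\infty\le\frac32\}$.

On $\partial\Omega'$ we have $|\nabla\tilde f|=\ep_{j+2}$, hence
$|\nabla f|\ge\ep_{j+2}/2$ by (\ref{GSIZE}). Also $T\le\ep_{j+3}$ there, by
(\ref{TBOUND}). So $|\Xi f|>2T$ on $\partial\Omega'$ for large $N$. The component
of $\{|\Xi f|<2T\}$ through $z$ is therefore contained in $\Omega'$. \qed

\section{Rate function and equilibrium measure}

In this section we prove Proposition \ref{RATE}.

\subsection{Proof of (i)}

Let $\mu=\MA(u)$ with $u\in\ecal^1$. Let $b_0\ge\dots\ge b_m$ be the numbers in
(\ref{COCYCLE}) for $u'=V$, and let $\bar b$ be their mean. By (\ref{CONC}),
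$E^*(\mu)\le\bar b-b_m$. On the other hand,
$$J(\mu)\ge b_0-\bar b\ge\frac{b_0-b_m}{m+1}.$$
The second inequality is equivalent to $\bar b-b_m\le m(b_0-\bar b)$. Hence
$E^*\le mJ$ on $\mcal(X)$. As a supremum of continuous functions, $E^*$ is lower
semicontinuous, so $E^*\le mI$. Clearly $I\le J$. The statement on finiteness
now follows from (E2).

We have $E^*\ge0$ and $J(\MA(V))=0$, so $I(\MA(V))=0$. If $I(\mu)=0$, then
$E^*(\mu)=0$. Testing (\ref{ESTAR}) with the functions $V_t$ of (E3) gives
$E(V_t)-E(V)\le t\int\chi\,d\mu$ for all real $t$. So
$\int\chi\,d\mu=\int\chi\,\MA(V)$ for all $\chi\in C(X)$.

\subsection{Proof of (ii)}

When $m=1$, every $\mu$ has a potential $u$ with $\int u\,\omega=0$, and $u$
depends continuously on $\mu$ in $L^1$. The function $\sup_X(u-V)$ is continuous
on $\PSH$ by Hartogs' lemma, and $E$ is upper semicontinuous. So $J$ is lower
semicontinuous.

\subsection{Proof of (iii)}

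The example exploits the discontinuity of $\MA$ in the $L^1$ topology
\cite{Ce}. Let
$$\psi=\log^+|z|^2-\phi_0,\qquad\mu=\omega\wedge\omega_\psi^{m-1}.$$
Then $\psi\le0$ is continuous, $\omega_\psi=0$ on the open unit ball, and
$\MA(\psi)$ is carried by the unit sphere, where $\psi=-\log2$.

Choose $g_k\in\pcal_k$ such that $v_k=\frac1k\log|g_k|^2-\phi_0$ satisfies
$v_k\le0$ and $v_k\to0$ in $L^1$. Normalized $SU(m+1)$ polynomials do this
almost surely \cite{SZ}. Let $u_k=\max(v_k,\psi)$. On the open set
$\{u_k>\psi\}$ we have $\omega_{u_k}=0$. Thus $(u_k-\psi)\,\omega_{u_k}\wedge S=0$
for every product $S$ of the currents $\omega_{u_k}$ and $\omega_\psi$. Applying
$dd^c$, and using (\ref{COCYCLE}), we obtain
$$\MA(u_k)=\omega_{u_k}\wedge\omega_\psi^{m-1},\qquad
E(u_k)-E(\psi)=\frac1{m+1}\int(u_k-\psi)\,\MA(\psi).$$
The $u_k$ are uniformly bounded and tend to $0$ in $L^1$. It follows that
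$u_k\,\omega_\psi^j\to0$ weakly for each $j$. (This is clear for smooth $\psi$,
and extends to continuous $\psi$ by uniform approximation and the
Chern-Levine-Nirenberg inequalities.) Hence $\MA(u_k)\to\mu$. Since $u_k\le0$,
$$I(\mu)\le\lim_k\big(-E(u_k)\big)=-E(\psi)-\frac{\log2}{m+1}.$$

By (i), $\mu=\MA(u)$ for some $u\in\ecal^1$. By uniqueness, $u$ is invariant under
$U(m)$. So $\phi_0+u=\Psi(\log|z|^2)$ with $\Psi$ convex and $0\le\Psi'\le1$, and
the $\mu$-mass of $\{|z|^2\le e^\tau\}$ is the $m$th power of the right derivative
of $\Psi$ at $\tau$. Since $m\ge2$, $\mu$ vanishes on the open unit ball. So
$\Psi$ is constant on $(-\infty,0]$, and $u-u(0)\le\psi$. Therefore
$J(\mu)\ge u(0)-E(u)\ge-E(\psi)$. \qed

\section{The large deviations principle: proof of Theorem \ref{MAIN}}

The assertion about the zero of $I$ is part of Proposition \ref{RATE}. We prove
the two bounds in turn.

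\subsection{Proof of the upper bound}

The main step attaches a potential to every polynomial outside an exceptional
set.

\begin{prop}\label{KEY}
Fix $\alpha>0$ and $0<\delta<1$. For large $N$ there is an event $\mathcal B_N$ of
probability at most $e^{-\alpha Nd+o(Nd)}$ with the following property. For almost
every $f\notin\mathcal B_N$ with $G_N(f)\le2d$, there is a bounded $u\in\PSH$ such
that
$$J(\MA(u))\le\alpha+\delta,\qquad\dist(\MA(u),\mu_f)\le3\delta .$$
\end{prop}

\begin{proof}
Take $C_0=1+\max(|\max V|,\ |E(V)-\alpha|)$, and let $B$ be given by Lemma
\ref{TIGHT}. Apply Proposition \ref{LOCAL} with this $B$, with
$Y_0=\{\phi_0\le B\}$ and with $\eta=\delta/16$. Let $\mathcal B_N$ be the event
that
$$\det(G_N+Q_{f,\kappa})>e^{\alpha Nd}\det G_N\quad
\text{for some }\kappa\in\kcal_N .$$
By Proposition \ref{DETEST} and Markov's inequality, its probability is at most
$\#\kcal_N\,e^{-\alpha Nd+O(d\log N)}=e^{-\alpha Nd+o(Nd)}$.

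Let $f\notin\mathcal B_N$ satisfy $G_N(f)\le2d$ and the almost sure statements of
Lemma \ref{GRAD}. Take $\kappa$ and $T$ from Proposition \ref{LOCAL}, and put
$$H=G_N+Q_{f,\kappa},\qquad w=\max(\log|\Xi f|^2,\log T^2),\qquad
u=\frac w{N+c}-\phi_0 .$$
By Lemmas \ref{CHOW} and \ref{GRAD}(b), $u\le V+o(1)$ on $Y$. So $u$ extends to an
element of $\PSH$. By (\ref{TDEF}),
$$u\ge\frac N{N+c}\,u_H-8\eta .$$
In particular $u$ is bounded. The concavity of $E$ and Lemma \ref{CHOW} give
$$E(u)\ge\frac N{N+c}E(u_H)-8\eta\ge E(V)-\alpha-\frac\delta2-o(1).$$
Hence $J(\MA(u))\le\alpha+\delta$ for large $N$, and Lemma \ref{TIGHT} applies to
$u$.

On the open set $\{|\Xi f|>T\}$ the measure $\MA(u)$ equals $\Theta_f$. This set
contains no critical point, so its mass is $O(1/N)$ by Lemma \ref{GRAD}(c).
Therefore
$$S=\{z\in Y_0:\ |\Xi f(z)|\le T(z),\ u(z)\ge-B\}$$
has $\MA(u)$-mass at least $1-\delta-O(1/N)$. On $S$ we have
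$T^2=e^{(N+c)(u+\phi_0)}\ge e^{-2BN}$.

Let $U_1,U_2,\dots$ be the components of $\{|\Xi f|<2T\}$ that meet $S$. By
Proposition \ref{LOCAL}, they are relatively compact in $Y$ and have diameter
$o(1)$. The functions $w$ and $\log|\Xi f|^2$ agree outside a compact subset of
$U_i$, so by Stokes' theorem
$$\MA(u)(U_i)=\Theta_f(U_i).$$
Both measures have mass at most $\delta+O(1/N)$ outside $\bigcup U_i$. It follows
that $\dist(\MA(u),\Theta_f)\le2\delta+o(1)$, and Lemma \ref{GRAD}(c) finishes the
proof.
\end{proof}

Now let $F\subset\mcal(X)$ be closed and let $0<\alpha<\inf_FI$. Since $I$ is
lower semicontinuous and $\mcal(X)$ is compact, there is $\delta\in(0,1)$ such
that $I>\alpha+\delta$ on the closed $3\delta$-neighborhood of $F$. As $I\le J$,
Proposition \ref{KEY} shows that the event $\{\mu_f\in F,\ G_N(f)\le2d\}$ is
contained in $\mathcal B_N$, up to a null set.

The measure $\mu_f$ depends only on the direction of $f$, which is independent of
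$G_N(f)$. Also $G_N(f)\le2d$ with probability at least $\frac12$. Hence
$$\PR_N(F)\le2e^{-\alpha Nd+o(Nd)}.$$
Letting $\alpha$ increase to $\inf_FI$ proves the upper bound. (If $\inf_FI=0$
there is nothing to prove.) \qed

\subsection{Proof of the lower bound}\label{LOWER}

Let $O$ be open. Since $\inf_OI=\inf_OJ$, it suffices to show that
$\liminf(Nd)^{-1}\log\PR_N(O)\ge-J(\MA(u))$ whenever $u\in\ecal^1$ and
$\MA(u)\in O$. If $u_k\downarrow u$ as in (E2), then
$\sup(u_k-V)\to\sup(u-V)$, so $J(\MA(u_k))\to J(\MA(u))$. We may therefore assume
that $u$ is smooth, and normalize it by $\sup(u-V)=0$.

Let $G_N'$ and $\PR_N'$ be the form and the law attached to the pair
$(e^{-\phi_0-u},\MA(0))$, whose extremal function is $u$. By the upper bound for
this pair and Proposition \ref{RATE}(i), we have $\PR_N'(O)\to1$. Since $u\le V$,
(\ref{NORMS}) gives $G_N\le\lambda_NG_N'$ with $\lambda_N=e^{o(N)}$.

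The Gaussian measure of a cone is the fraction of the volume of the unit ball
that the cone occupies. The set $\{f:\mu_f\in O\}$ is a cone, and the unit ball of
$G_N$ contains $\lambda_N^{-1/2}$ times that of $G_N'$. Hence
$$\PR_N(O)\ge\lambda_N^{-d}\,\frac{\det G_N}{\det G_N'}\,\PR_N'(O).$$
By (\ref{BBTHM}),
$$\liminf_{N\to\infty}\frac1{Nd}\log\PR_N(O)\ge E(u)-E(V)=-J(\MA(u)).$$
This completes the proof of Theorem \ref{MAIN}. \qed

\section{Appendix}

We prove Lemma \ref{GRAD}. Let $\sigma$ be the section of $\ocal(1)$ defining $D$,
so that $s=\sigma^Nf$ is the section of $\ocal(N)$ corresponding to $f$. We use
the same letters for these sections in a local frame.

(a) The expression $\sigma^Ndf=ds-Ns\,d\sigma/\sigma$ is a holomorphic section of
$\Omega^1_X(\log D)\otimes\ocal(N)$. It vanishes at a point of $D$ exactly when
$s|_D$ has a singular zero there. By Bertini's theorem this almost surely does
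not happen. At each $z\in Y$ the map $f\mapsto df(z)$ is surjective, so by Sard's
theorem the zeros in $Y$ are almost surely nondegenerate. Their number is the
Chern number
$$\int_Xc_m\big(\Omega^1_X(\log D)\otimes\ocal(N)\big)=N^m\deg X+O(N^{m-1}).$$

(b) Choose $c\ge1$ so that each $\sigma^{c-1}\xi_i$ extends holomorphically across
$D$. Then
$$\sigma^{N+c}\,\xi_if=\sigma^c\xi_i(s)-N\sigma^{c-1}\xi_i(\sigma)\,s$$
is a section of $\ocal(N+c)$. Locally it is a combination of $s$ and its first
derivatives with coefficients of size $O(N)$. The bound follows from
(\ref{NORMS}), Cauchy's estimates on balls of radius $1/N$, and the continuity of
$V$.

(c) By (b), $v=\frac1{N+c}\log|\Xi f|^2-\phi_0$ extends to an element of $\PSH$. On
$Y$ it is locally bounded away from the finite set $Z_f$. So $\Theta_f$ is well
defined, and it is the limit on $Y$ of the probability measures
$\MA(\max(v,-j))$ \cite[Chapter III]{Dem}. Its mass is therefore at most $1$. Near
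$\zeta\in Z_f$, the function $|\Xi f|$ is comparable to the distance to $\zeta$.
Hence $(dd^c\log|\Xi f|^2)^m$ has a unit mass at $\zeta$. By (a), these atoms
account for all but $O(1/N)$ of the mass of $\Theta_f$. \qed

\begin{thebibliography}{BBGZ}

\bibitem[BG]{BG} G. Ben Arous and A. Guionnet, Large deviations for Wigner's law
and Voiculescu's non-commutative entropy, Probab. Theory Related Fields 108
(1997).

\bibitem[BZ]{BZ} G. Ben Arous and O. Zeitouni, Large deviations from the circular
law, ESAIM Probab. Statist. 2 (1998).

\bibitem[Ber]{Ber} R. Berman, Determinantal point processes and fermions on
complex manifolds: large deviations and bosonization, Comm. Math. Phys. 327
(2014).

\bibitem[BB]{BB} R. Berman and S. Boucksom, Growth of balls of holomorphic
sections and energy at equilibrium, Invent. Math. 181 (2010).

\bibitem[BBGZ]{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, A
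variational approach to complex Monge-Amp\`ere equations, Publ. Math. IH\'ES 117
(2013).

\bibitem[BK]{BK} Z. B\l ocki and S. Ko\l odziej, On regularization of
plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[BS]{BS} T. Bloom and B. Shiffman, Zeros of random polynomials on $\C^m$,
Math. Res. Lett. 14 (2007).

\bibitem[BuZ]{BuZ} R. Butez and O. Zeitouni, Universal large deviations for Kac
polynomials, Electron. Commun. Probab. 22 (2017).

\bibitem[Ce]{Ce} U. Cegrell, Discontinuit\'e de l'op\'erateur de Monge-Amp\`ere
complexe, C. R. Acad. Sci. Paris 296 (1983).

\bibitem[Dem]{Dem} J.-P. Demailly, Complex Analytic and Differential Geometry,
online book, 2012.

\bibitem[DGW]{DGW} T.-C. Dinh, S. Ghosh and H. Wu, Hole event for random
holomorphic sections on compact Riemann surfaces, arXiv:2402.11672.

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, Distribution des valeurs de
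transformations m\'eromorphes et applications, Comment. Math. Helv. 81 (2006).

\bibitem[Don]{Don} S. Donaldson, Scalar curvature and projective embeddings, II,
Q. J. Math. 56 (2005).

\bibitem[DSZ]{DSZ} M. Douglas, B. Shiffman and S. Zelditch, Critical points and
supersymmetric vacua I, Comm. Math. Phys. 252 (2004).

\bibitem[FZ]{FZ} R. Feng and S. Zelditch, Large deviations for zeros of
$P(\phi)_2$ random polynomials, J. Stat. Phys. 143 (2011).

\bibitem[GW]{GW} D. Gayet and J.-Y. Welschinger, What is the total Betti number of
a random real hypersurface?, J. Reine Angew. Math. 689 (2014).

\bibitem[GN]{GN} S. Ghosh and A. Nishry, Gaussian complex zeros on the hole event:
the emergence of a forbidden region, Comm. Pure Appl. Math. 72 (2019).

\bibitem[GZ]{GZ} V. Guedj and A. Zeriahi, The weighted Monge-Amp\`ere energy of
quasiplurisubharmonic functions, J. Funct. Anal. 250 (2007).

\bibitem[Guo]{Guo} B. Guo, Central limit theorems for common zeros via Bergman
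kernels, arXiv:2603.04588.

\bibitem[Ha]{Ha} B. Hanin, Correlations and pairing between zeros and critical
points of Gaussian random polynomials, Int. Math. Res. Not. (2015).

\bibitem[Sh]{Sh} B. Shiffman, Convergence of random zeros on complex manifolds,
Sci. China Ser. A 51 (2008).

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, Distribution of zeros of random and
quantum chaotic sections of positive line bundles, Comm. Math. Phys. 200 (1999).

\bibitem[SZZr]{SZZr} B. Shiffman, S. Zelditch and S. Zrebiec, Overcrowding and hole
probabilities for random zeros on complex manifolds, Indiana Univ. Math. J. 57
(2008).

\bibitem[Y]{Y} Y. Yomdin, The geometry of critical and near-critical values of
differentiable mappings, Math. Ann. 264 (1983).

\bibitem[ZZ]{ZZ} O. Zeitouni and S. Zelditch, Large deviations of empirical zero
point measures on Riemann surfaces, I: $g=0$, preprint (2009); published as Large
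deviations of empirical measures of zeros of random polynomials, Int. Math. Res.
Not. (2010).

\bibitem[Z1]{Z1} S. Zelditch, Szeg\H o kernels and a theorem of Tian, Int. Math.
Res. Not. (1998).

\bibitem[Z2]{Z2} S. Zelditch, Large deviations of empirical measures of zeros on
Riemann surfaces, Int. Math. Res. Not. (2013).

\end{thebibliography}

\end{document}
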